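\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\mF}{\mathbb{F}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Well-induced characters of small unitriangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U_n(q)$ be the group of upper unitriangular $n\times n$ matrices over $\mF_q$. Evseev showed by a computer calculation that all irreducible characters of $U_n(q)$ are well-induced when $n\le 12$, and that $U_{13}(q)$ has exactly $q(q-1)^{13}$ which are not, each of degree $q^{16}$. We prove this theorem by hand, using only linear algebra and Clifford theory for a semidirect product.
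\end{abstract}

\section{Introduction}

Every finite-dimensional nilpotent associative algebra $J$ over $\mF_q$ gives rise to a finite group $1+J$, called an \emph{algebra group}. The algebra $T_n(q)$ of strictly upper-triangular $n\times n$ matrices gives the unitriangular group $U_n(q)$. The character theory of these groups changes at $n=13$. Isaacs and Karagueuzian~\cite{IK} found that all representations of $U_n(2)$ can be realised over $\mR$ if and only if $n\le 12$, and Marberg~\cite{Mthesis} constructed the two non-real irreducible characters of $U_{13}(2)$. Evseev extended these results to all $q$ by means of the following notion.

\begin{defi}[\cite{E}]
A character $\chi\in\Irr(1+J)$ is \emph{well-induced} if, for some subalgebra $H$ of $J$, it is induced from a linear character of $1+H$ that is trivial on $1+H^2$.
\end{defi}

\begin{thm}[Evseev \cite{E}, Theorem 1.4]\label{main}
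For every prime power $q$ the following hold.
\begin{enumerate}[(i)]
\item If $n\le 12$, every irreducible character of $U_n(q)$ is well-induced.
\item Exactly $q(q-1)^{13}$ irreducible characters of $U_{13}(q)$ are not well-induced. They all have degree $q^{16}$, and if $q$ is even none of them is real-valued.
\end{enumerate}
\end{thm}

The proof in~\cite{E} rests on the output of a MAGMA program which processes parametrised families of algebras. The exceptional characters themselves can be constructed by hand: see \cite{E}, Section 6, and the papers of Le~\cite{Le} and Marberg~\cite{Mexotic}. The computer is used to show that there are no others. Marberg~\cite{Miter} deduced from Theorem~\ref{main} that the irreducible characters of $U_n(q)$ are its Kirillov functions when $n\le 12$, and pointed out that no proof of this without a computer was available. We know of none that has appeared since.

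Here we prove Theorem~\ref{main} without machine computation. The main point is Proposition~\ref{seven}: all irreducible characters of $1+J$ are well-induced when $J$ acts on a space of dimension at most $7$ and is close to being a pattern algebra. It follows that the same is true for pattern algebras on $8$ points. Removing four rows from $T_n(q)$ by Clifford theory always leaves a pattern algebra on $n-4$ points, and this gives part (i). For $n=13$, the same proposition disposes of all but one configuration after six rows, and that configuration can be examined directly.

Section~\ref{reductions} contains the character theory that we need, and Proposition~\ref{seven} is proved in Section~\ref{blocks}. The two parts of Theorem~\ref{main} are proved in Sections~\ref{rows} and~\ref{exceptional}. Evseev also states his result in a finer form, in terms of \emph{cores}; we recover that form in Section~\ref{cores}.

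\begin{remark}
Removing a row of a pattern algebra, with orbit representatives supported on antichains, is the method of Isaacs~\cite{Isaacs}. It was developed further in \cite{E}, Section 4, and by Pak and Soffer~\cite{PS}; both papers also use the normaliser of a pattern algebra to cut down the number of cases, as we do in Lemma~\ref{semi}. The eight steps that lead to the exceptional characters are those of the example in \cite{E}, Section 6. Our contribution is the proof that every other choice of steps gives only well-induced characters.
\end{remark}

\noindent\textbf{Notation.} Vector spaces are finite-dimensional over $\mF_q$, and $\spn{X}$ is the span of $X$. We fix a non-trivial character $\nu$ of $(\mF_q,+)$, so the linear characters of the additive group of a space $V$ are the maps $\nu\circ f$, $f\in V^*$. A basis is \emph{adapted} to a family of subspaces if each of them is spanned by part of the basis. We shall often use the standard fact, a form of the Bruhat decomposition, that \emph{any two chains of subspaces have a common adapted basis}. Throughout, $A$ denotes the $2$-dimensional algebra $t\mF_q[t]/(t^3)$.

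\section{Reductions}\label{reductions}

A \emph{splitting} of a nilpotent algebra $J$ is a vector space decomposition $J=K\oplus L$ in which $L$ is a subalgebra and $K$ is an ideal with $JK=0$ (cf.\ \cite{E}, Hypothesis 4.1). The rule $(xu)(k)=u(kx)$ makes $K^*$ a left $L$-module. We call the algebras
$$
L_u=\Ann_L(u)=\{x\in L:\ xu=0\},\qquad u\in K^*,
$$
the \emph{reductions} of $J$ along $K$. The orbit of $u$ under $1+L$ is $u+Lu$. It has $|L:L_u|$ elements, and they give conjugate reductions.

To recognise characters that are not well-induced, we call a character $\chi$ of $1+J$ \emph{positive} if the function $x\mapsto\chi(1+x)$ is a linear combination of the functions $\nu\circ f$, $f\in J^*$, with non-negative real coefficients.

\begin{lem}\label{clifford}
Let $J=K\oplus L$ be a splitting, $u\in K^*$ and $\theta\in\Irr(1+L_u)$. The formula
$$
\theta_u(1+k+x)=\nu(u(k))\,\theta(1+x),\qquad k\in K,\ x\in L_u,
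$$
defines a character of $1+K+L_u$ which induces an irreducible character $\chi$ of $1+J$, of degree $|L:L_u|\,\theta(1)$. We say that $(u,\theta)$ \emph{yields} $\chi$.
\begin{enumerate}[(i)]
\item Each irreducible character of $1+J$ is yielded by some pair, and its degree is the sum of $\theta'(1)$ over all the pairs $(u',\theta')$ that yield it.
\item If $\theta$ is well-induced, so is $\chi$.
\item If $\chi$ is positive, so is $\theta$. If $q$ is even and $\chi$ is real-valued, so is $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\in K$ and $x\in L$ we have $(1+x)(1+k)=1+k+x$ and $(1+x)^{-1}(1+k)(1+x)=1+k+kx$. Thus $1+J$ is the semidirect product of the abelian normal subgroup $1+K\cong(K,+)$ with $1+L$, and the stabiliser of $\nu\circ u$ in $1+L$ is $1+L_u$. By Clifford theory (\cite{Serre}, \S8.2), $\theta\mapsto\chi$ is a bijection from $\Irr(1+L_u)$ onto the set of irreducible characters of $1+J$ lying over $\nu\circ u$. A given $\chi$ is therefore yielded by exactly one pair for each $u$ in a single orbit, which gives (i).

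If $\theta$ is induced from a linear character $\phi$ of $1+H$ that is trivial on $1+H^2$, then $\chi$ is induced from the linear character $1+k+h\mapsto\nu(u(k))\phi(1+h)$ of $1+K+H$. As $(K+H)^2=KH+H^2$ and $u(KH)=0$, we obtain (ii).

Projecting onto the $\nu\circ u$-eigenspace of $1+K$ gives
$$
\theta(1+x)=\frac1{|K|}\sum_{k\in K}\chi(1+k+x)\,\overline{\nu(u(k))},\qquad x\in L_u.
$$
This operation takes $\nu\circ f$ to its restriction to $L_u$ if $f|_K=u$, and to $0$ otherwise. Moreover, $\nu$ is real-valued for even $q$. Hence (iii) holds.
\end{proof}

Part (i) of the next lemma is a weak form of the fact that well-induced characters are Kirillov functions (\cite{Miter}, Proposition 4.1).

\begin{lem}\label{positive}
\begin{enumerate}[(i)]
\item Well-induced characters are positive.
\item The abelian group $1+A$ has $q(q-1)$ irreducible characters that are non-trivial on $1+A^2$. They are not positive, and for even $q$ they are not real-valued. Its other irreducible characters are well-induced.
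\end{enumerate}
\end{lem}

\begin{proof}
(i) If a linear character $\phi$ of $1+H$ is trivial on $1+H^2$, then $x\mapsto\phi(1+x)$ is a character of $(H,+)$. Its extension by zero to $J$ is the average of the linear characters of $(J,+)$ which extend it. Since conjugation acts linearly on $J$, the induction formula shows that $\phi^{1+J}$ is positive.

(ii) The count and the last assertion are clear. If $\theta\in\Irr(1+A)$ is positive, then $x\mapsto\theta(1+x)$ is a convex combination of the functions $\nu\circ f$ and has modulus $1$ everywhere, so it equals one of them. Now $(1+x)(1+y)=(1+x+y)(1+xy)$ gives $\theta(1+xy)=1$ for all $x,y\in A$. If $q$ is even, every element of $1+A^2$ has the form $1+\beta^2t^2=(1+\beta t)^2$, so a real-valued $\theta$ is again trivial on $1+A^2$.
\end{proof}

\begin{defi}
The \emph{collapsible} algebras form the smallest class of nilpotent algebras which contains $0$, is closed under isomorphism and passage to the opposite algebra, and contains $J$ whenever it contains all the reductions for some splitting of $J$.
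\end{defi}

For example, $J$ is collapsible if $J^2=0$: take $K=J$. Passing to the opposite algebra changes neither the characters nor the property of being well-induced. So, by Lemma~\ref{clifford}, \emph{if $J$ is collapsible then every irreducible character of $1+J$ is well-induced.}

\section{Block algebras}\label{blocks}

Let $V=\bigoplus_{i\in I}V_i$ be a decomposition into non-zero subspaces, with projections $\pi_i$. A subalgebra $J$ of $\End(V)$ is a \emph{block algebra} if it is the sum of its \emph{blocks} $J_{ij}=\pi_iJ\pi_j$ and the graph on $I$ with an arrow $i\to j$ whenever $J_{ij}\ne0$ has no loops or oriented cycles. We order $I$ by writing $i<j$ if there is a path of positive length from $i$ to $j$. If all the $V_i$ have dimension $1$, then $J$ is a \emph{pattern algebra}. If at most one has larger dimension, we call $J$ a \emph{near-pattern algebra}. The transpose of a block algebra is a block algebra on $V^*$ with the reverse order, and is isomorphic to the opposite algebra.

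\begin{prop}\label{seven}
Every near-pattern algebra on a space of dimension at most $7$ is collapsible.
\end{prop}

Two lemmas precede the proof. We call $\pi_iJ$ a \emph{row} and $J\pi_i$ a \emph{column} of $J$. If $c$ is minimal in $I$, then $J\pi_c=0$, so $K=\pi_cJ$ and $L=(1-\pi_c)J$ form a splitting. Here $K^*=\bigoplus_jJ_{cj}^*$, and we write $u=\sum_ju_j$ accordingly. A reduction $L_u$ need not be a block algebra. It is, however, always the sum of its rows, because $xu=0$ implies $\pi_ixu=0$.

The first lemma extends a result of Nien and Wu (\cite{NW}, Section 3) on unipotent radicals of parabolic subgroups with four blocks.

\begin{lem}\label{four}
A block algebra is collapsible if $I$ contains no chain of five elements.
\end{lem}

\begin{proof}
After merging the summands whose indices have the same height in $I$, we may assume that $I\subseteq\{1,2,3,4\}$ and that $J_{ij}=0$ unless $i<j$ as integers. A reduction along the first row has the form $L_u=\pi_2L_u\oplus\pi_3L_u$. This is itself a splitting. Its reductions lie in $J_{34}$, so they have square zero.
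\end{proof}

We say that the row of a minimal index $c$ is \emph{thin} if $\dim J_{cj}=1$ for all $j>c$ and $J_{ci}J_{ij}=J_{cj}$ whenever $c<i<j$. This always holds in a pattern algebra. Part (ii) below follows the argument of Isaacs~\cite{Isaacs}, Section 3.

\begin{lem}\label{thin}
Let $K$ be the row of a minimal index $c$.
\begin{enumerate}[(i)]
\item If the support $S=\{j:u_j\ne0\}$ of $u\in K^*$ is an antichain, then $L_u$ is a block algebra for the decomposition obtained by discarding $V_c$ and merging the $V_j$, $j\in S$.
\item If $K$ is thin, every orbit in $K^*$ has an element whose support is an antichain.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For each projection $\pi$ of the new decomposition, $\pi u$ is $u$ or $0$. So $L_u$ is stable under multiplication by $\pi$ on both sides. Merging an antichain creates no loops or cycles.

(ii) Let $S$ be the set of maximal elements of the support of $u$, and put $u'=\sum_{j\in S}u_j$. For any other $i$ in the support there is $j\in S$ with $i<j$, and $J_{ij}u'=J_{ij}u_j=J_{ci}^*$. Hence $u\in u'+Lu'$.
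\end{proof}

\begin{proof}[Proof of Proposition~\ref{seven}]
We use induction on $\dim V$. By Lemma~\ref{thin}, the reductions of a pattern algebra along the row of a minimal index are isomorphic to near-pattern algebras on a smaller space. So pattern algebras on $V$ are collapsible, and we may assume that $J$ is not a pattern algebra for any basis. Let $s$ be the index with $\dim V_s>1$. By Lemma~\ref{four}, we may also assume that $I$ contains a chain $\Gamma$ of five elements.

For $k<s$ let $U_k\subseteq V_s$ be the common kernel of the maps in $J_{ks}$, and for $l>s$ let $U_l=J_{sl}V_l$. Since $V_k$ and $V_l$ are lines,
$$
J_{ks}=\Hom(V_s/U_k,V_k)\qquad\text{and}\qquad J_{sl}=\Hom(V_l,U_l).
$$
A product of two non-zero blocks which meet in a $1$-dimensional summand is non-zero. Hence $U_k\ne V_s$ and $U_l\ne0$. For the same reason, if $k<k'$ lie on the same side of $s$, then $U_k\subseteq U_{k'}$.

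A basis of $V_s$ adapted to all these subspaces would make $J$ a pattern algebra, so they do not lie in the union of two chains. In particular, $I$ is not totally ordered. Therefore $|I|=6$ and $\dim V_s=2$, and three of the subspaces are distinct lines. Two of the three belong to indices $j,j'$ on the same side of $s$, and $j,j'$ must be incomparable. Transposing and relabelling if necessary, we may suppose that $j,j'>s$ and $\Gamma=I\setminus\{j'\}$. The index $i$ of the third line is then comparable with $j$, so $i<s$.

Every $k<s$ is comparable with $i$, so $U_k\subseteq U_i$. Every $l>s$ other than $j'$ is comparable with $j$, so $U_l\supseteq U_j$. Thus $J_{ks}J_{sl}\ne0$ whenever $k<s<l$. It follows that \emph{any} two composable non-zero blocks have non-zero product, and hence that $J_{kl}\ne0$ whenever $k<l$.

Let $c$ be the least element of $\Gamma$; it is the least element of $I$. A reduction along the row of $c$ is collapsible if $u$ is supported on an antichain $S$. Indeed, by Lemma~\ref{thin}(i), the inductive hypothesis applies when $|S|\le1$, and Lemma~\ref{four} applies when $|S|\ge2$. So we are done if this row is thin, that is, if $\dim J_{cs}=1$. If $j'$ is maximal in $I$, its column gives a thin row of the transpose, and we are done in the same way.

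There remains the case where $\dim J_{cs}=2$, so $c\ne i$, and $j'<m$ for some $m\in\Gamma$. As $j'\not<j$, we have $j<m$. The order on $I$ is therefore
$$
c<i<s<\{j,j'\}<m.
$$
Put $V'=V_i\oplus V_s\oplus V_j\oplus V_{j'}$. The row of $c$ is $K=\Hom(V'\oplus V_m,V_c)$, so $K^*\cong V'\oplus V_m$. As $U_m\supseteq U_j+U_{j'}=V_s$, the algebra $L$ contains $\Hom(V_m,V')$. Let $u\in K^*$. If $u_m\ne0$, then $u$ is in the orbit of $u_m$. If $u_m=0$ and $u_j,u_{j'}\ne0$, it is in the orbit of $u_j+u_{j'}$. If $u\in V_i\oplus V_s$, then $L_u=L_{u_s}$. In these three cases $L_u$ is collapsible by the previous paragraph.

By symmetry, we may now suppose that $u_m=u_{j'}=0\ne u_j$. For $x\in L$ with blocks $x_{kl}$, the equation $xu=0$ says that $x_{sj}=0$ and $x_{ij}u_j=-x_{is}u_s$. It determines $x$ on $V_j$ and places no restriction on the other columns. Replace the summand $V_j$ by $\spn u$, which does not change $V'$. Then $L_u$ is a near-pattern algebra on $V'\oplus V_m$, and the inductive hypothesis applies.
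\end{proof}

\begin{cor}\label{eight}
Let $J$ be a pattern algebra on $V$.
\begin{enumerate}[(i)]
\item If $\dim V\le8$, then $J$ is collapsible.
\item If $\dim V\le7$, then $\Ann_J(u)$ is collapsible for every $u\in V$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{thin} and Proposition~\ref{seven}, all reductions of a pattern algebra on a space of dimension at most $8$ along the row of a minimal index are collapsible. This gives (i). For (ii), apply it to the algebra $\Hom(V,\mF_q)\oplus J$ on $\mF_q\oplus V$.
\end{proof}

We record one more observation for later use.

\begin{lem}\label{three}
If a subalgebra $B$ of $T_d(q)$, $d\le3$, is the sum of its rows, then it is a pattern algebra for some basis of $\mF_q^d$.
\end{lem}

\begin{proof}
The standard basis will do unless $d=3$ and the first row is spanned by $\alpha E_{12}+\beta E_{13}$ with $\alpha\beta\ne0$, where the $E_{ij}$ are the matrix units. In that case $E_{13}\notin B$, so $E_{23}\notin B$, and $B$ is spanned by a single nilpotent map of rank $1$.
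\end{proof}

\section{The first six rows}\label{rows}

Let $e_1,\dots,e_n$ be the standard basis of $\mF_q^n$, and put $F_r=\spn{e_1,\dots,e_r}$ and $V^{(r)}=F_n/F_r$. A vector and its images in these quotients are denoted by the same letter. The \emph{level} of a non-zero vector of $V^{(r)}$ is the least $i$ for which it lies in $F_i/F_r$; the zero vector has level $0$.

A \emph{frame} in $V^{(r)}$ is a linearly independent subset $Q$ with a partial order. Let $J(Q)$ be the algebra of those $x\in\End(V^{(r)})$ which lower the level of every non-zero vector and satisfy
$$
xv\in\spn{w\in Q:\ w<v}\qquad\text{for all }v\in Q.
$$
Thus $T_n(q)=J(\varnothing)$, with $r=0$. We write $\mathbf{2+2}$ and $\mathbf{3+1}$ for the disjoint unions of two chains of the indicated sizes. A poset with no induced subposet of either type is a \emph{semiorder}. The first half of the following proof is a classical argument about semiorders (see~\cite{SS}).

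\begin{lem}\label{semi}
A frame $Q$ which is a semiorder can be replaced, without changing $J(Q)$, $\spn Q$ or the isomorphism type of the poset, by part of a basis adapted to the $F_i/F_r$. In particular, $J(Q)$ is a pattern algebra.
\end{lem}

\begin{proof}
For $v,w\in Q$ write $v\sqsubseteq w$ if every element below $v$ is below $w$ and every element above $w$ is above $v$. This relation is transitive. Suppose that $v\sqsubseteq w$ and $w\sqsubseteq v$ both fail. Then $v$ and $w$ are incomparable, and each failure is witnessed by an element comparable with just one of them. Together with $v$ and $w$, two lower or two upper witnesses form $\mathbf{2+2}$, while a lower and an upper witness form $\mathbf{3+1}$. So we can list $Q$ as $v_1\sqsubseteq\dots\sqsubseteq v_m$.

The elements below $v_j$ then form an initial segment $v_1,\dots,v_{d(j)}$, where $d$ is non-decreasing. With $G_j=\spn{v_1,\dots,v_j}$, the conditions imposed by $Q$ read $xG_j\subseteq G_{d(j)}$. Now choose a basis adapted to both $(G_j)$ and $(F_i/F_r)$.
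\end{proof}

\begin{lem}\label{remove}
Let $Q$ be a frame in $V^{(r)}$, and suppose that $e=e_{r+1}$ either belongs to $Q$ or lies outside $\spn Q$. Regard $Q^-=Q\setminus\{e\}$ as a frame in $V^{(r+1)}$, and let $R$ consist of its elements that are not above $e$ (so $R=Q^-$ if $e\notin Q$). Then $J(Q)$ has a splitting with $K^*\cong V^{(r+1)}/\spn R$ and reductions
$$
L_u=\{x\in J(Q^-):\ xu\in\spn R\}.
$$
\begin{enumerate}[(i)]
\item If $u\in\spn R$, then $L_u=J(Q^-)$.
\item If $u\notin\spn{Q^-}$, then $L_u=J(Q^-\cup\{u\})$, where $u$ is maximal and lies above precisely the elements of $R$.
\item If $u\in\spn{Q^-}$ and $|Q^-|\le3$, then $L_u=J(Q')$ for some frame with $|Q'|=|Q^-|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be a projection of $V^{(r)}$ onto $\spn e$ which kills $Q^-$. If $x\in J(Q)$, then $xe=0$ and $\pi x\in J(Q)$. Hence $K=\pi J(Q)$ and $L=(1-\pi)J(Q)$ form a splitting. The space $K$ consists of all maps into $\spn e$ which kill $e$ and $R$, and the action on $V^{(r+1)}$ identifies $L$ with $J(Q^-)$. This proves the formula for $L_u$, from which (i) and (ii) follow.

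In (iii), $L_u$ consists of the level-lowering maps which preserve $\spn{Q^-}$ and restrict to an element of $B$, where $B$ is the set of all $y$ in the pattern algebra of the poset $Q^-$ with $yu\in\spn R$. This algebra is the sum of its rows, so Lemma~\ref{three} applies.
\end{proof}

Starting with $J_0=T_n(q)$, where $n\ge9$, we now form successive reductions. At Step $r$ we fix a splitting of $J_{r-1}$, with ideal $K_r$, and let $J_r$ be the reduction given by an arbitrary $u_r\in K_r^*$. When Lemma~\ref{remove} is used, $u_r$ also denotes a fixed representative in $V^{(r)}$.

\step{Steps 1--4.} Suppose that $J_{r-1}=J(Q_{r-1})$, where $Q_{r-1}$ is a semiorder with at most four elements. If $e_r\notin\spn{Q_{r-1}}$, Lemma~\ref{remove} gives $J_r=J(Q_r)$, where $Q_r$ is either $Q_{r-1}$ or $Q_{r-1}$ with $u_r$ adjoined as a greatest element. Otherwise we use Lemma~\ref{semi} to arrange that $e_r\in Q_{r-1}$, and obtain $J_r=J(Q_r)$ with $|Q_r|\le|Q_{r-1}|$.

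Since $Q_0=\varnothing$, it follows for $r\le4$ that either $|Q_r|<r$ or $Q_r$ is the chain $u_1<\dots<u_r$. In both cases $Q_r$ is a semiorder. Thus $J_4$ is always a pattern algebra on a space of dimension $n-4$. Corollary~\ref{eight}(i), which also covers $n\le8$ directly, now gives the following result, and with it Theorem~\ref{main}(i).

\begin{prop}\label{twelve}
The algebra $T_n(q)$ is collapsible for $n\le12$. \qed
\end{prop}

From now on $n=13$. We end a sequence of reductions as soon as one of the arguments below shows that its last algebra is collapsible.

\step{Step 5.} As above, $J_5=J(Q_5)$. Since $\dim V^{(5)}=8$, this algebra is collapsible if $Q_5$ is a semiorder. That is so if $e_5\notin\spn{Q_4}$ or $|Q_5|\le3$. In the remaining case $Q_4$ is a chain of four elements, one of which is $e_5$, and $Q_5$ consists of the other three together with $u_5$, placed above those that were below $e_5$. Unless $e_5$ was the least element of $Q_4$, the poset $Q_5$ has a least element and is a semiorder. So we may assume that $u_1$ has level $5$ and
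$$
Q_5=\{u_2<u_3<u_4\}\sqcup\{u_5\}.
$$

\step{Step 6.} Suppose first that $e_6\notin\spn{Q_5}$. By Lemma~\ref{remove}, $J_6$ is the annihilator of $u_5$ in $J(Q)$, where $Q$ is the chain $u_2<\dots<u_5$ or $u_2<\dots<u_6$ in $V^{(6)}$. It is collapsible by Lemma~\ref{semi} and Corollary~\ref{eight}(ii).

Now let $e_6\in\spn{Q_5}$. Every level-lowering endomorphism of $V^{(5)}$ kills $e_6$, so $J_5=J(Q)$ for the following semiorders $Q$:
$$
Q=\begin{cases}
\{u_2<u_3\}\sqcup\{u_5\} & \text{if } e_6\notin\spn{u_2,u_3,u_5},\\
\{u_2<u_4,\ u_3<u_4\}\sqcup\{u_5\} & \text{if } e_6\in\spn{u_2,u_3,u_5}\setminus\spn{u_2,u_5},\\
\{u_2<u_3<u_4\} & \text{if } e_6\in\spn{u_2,u_5}\setminus\spn{u_2}.
\end{cases}
$$
In these cases $J_5$ is already collapsible. We may therefore assume that $u_2$ has level $6$, and apply Lemma~\ref{remove} with $R=\{u_5\}$. If $u_6\in\spn{u_3,u_4,u_5}$, the new frame has three elements and $J_6$ is collapsible. Otherwise
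\begin{equation}\label{J6}
J_6=J(Q_6),\qquad Q_6=\{u_3<u_4\}\sqcup\{u_5<u_6\}.
\end{equation}

\section{The exceptional characters}\label{exceptional}

It remains to study the algebra~\eqref{J6}. In $V^{(6)}$ put $N=\spn{u_3,u_5}$ and $W=\spn{Q_6}$, and choose a basis adapted to $N\subset W$ and to the $F_i/F_6$. Its vectors have levels $7,\dots,13$. Writing $v\prec w$ if $v$ has lower level than $w$, we name them
$$
n_1\prec n_2\ \text{ (in $N$)},\qquad m_1\prec m_2\ \text{ (in $W\setminus N$)},\qquad z_1\prec z_2\prec z_3.
$$
Let $M=\spn{m_1,m_2}$, and let $\bar u_4,\bar u_6$ be the components of $u_4,u_6$ in $M$. Let $\Delta$ be the $2$-dimensional space of maps $M\to N$ taking $\bar u_4$ into $\spn{u_3}$ and $\bar u_6$ into $\spn{u_5}$, and let $D$ consist of those that lower levels. Finally, let $N_j\subseteq N$ and $M_j\subseteq M$ be the subspaces of vectors $v\prec z_j$. Then $J_6$ consists of all $x$ such that
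$$
xN=0,\qquad x|_M\in D,\qquad xz_j\in N_j+M_j+\spn{z_i:\ i<j}\quad(j=1,2,3).
$$
It is a block algebra with summands $N,M,\spn{z_1},\spn{z_2},\spn{z_3}$.

\begin{lem}\label{generic}
The algebra $J_6$ is collapsible unless
\begin{equation}\label{gen}
n_1\notin\spn{u_3}\cup\spn{u_5},\qquad m_1\notin\spn{\bar u_4}\cup\spn{\bar u_6},\qquad n_1\prec m_1\prec n_2\prec m_2.
\end{equation}
If~\eqref{gen} holds, then $D$ is spanned by an isomorphism $\iota:M\to N$ with $\iota m_1=n_1$.
\end{lem}

\begin{proof}
Suppose that $J_6$ is not collapsible. By Lemma~\ref{four}, $D\ne0$ and $M_1\ne0$. By Proposition~\ref{seven}, $J_6$ does not remain a block algebra when we split $N$ as $\spn{u_3}\oplus\spn{u_5}$, or $M$ as $\spn{\bar u_4}\oplus\spn{\bar u_6}$. Now $\Delta$ is stable under the projections for both decompositions. If $n_1$ lay in a summand of the first, or $m_1$ in a summand of the second, the corresponding projections would not raise levels, and $J_6$ would remain a block algebra. This proves the first two conditions.

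Let $0\ne d\in D$. Then $dm_1\ne0$ by the second condition, so $n_1\prec m_1$. The image of $d$ contains $u_3$ or $u_5$, so $n_2\prec m_2$ by the first. If $n_2\prec m_1$, then $D=\Delta$ and, as $m_1\prec z_1$, all the $N_j$ equal $N$; so $N$ could be split after all. Hence~\eqref{gen} holds.

Under~\eqref{gen} we have $D=\{d\in\Delta:\ dm_1\in\spn{n_1}\}$, and the last assertion follows from the first two conditions.
\end{proof}

Assume~\eqref{gen}, and note that $\iota M_j\subseteq N_j$.

\step{Step 7.} We reduce along the row of $N$, which is $K_7=D\oplus N_1\oplus N_2\oplus N_3$. An element of the complement $L$ is a pair $(y,x)$ with $y\in M_1\oplus M_2\oplus M_3$ and $x\in T_3(q)$. The product of $(d,p_1,p_2,p_3)\in K_7$ with $(y,x)$ kills $W$ and sends $z_j$ to $dy_j+\sum_{i<j}x_{ij}p_i$. Write $u_7=(\tau,f_1,f_2,f_3)$, where $\tau\in D^*$ and $f_j\in N_j^*$, and put $h_j=f_j\circ\iota|_{M_j}$. Then $J_7=Y\oplus X$, where
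\begin{align*}
Y&=\{y:\ h_1(y_1)+h_2(y_2)+h_3(y_3)=0\},\\
X&=\{x\in T_3(q):\ x_{12}f_2|_{N_1}+x_{13}f_3|_{N_1}=0,\ \ x_{23}f_3|_{N_2}=0\}.
\end{align*}

\step{Step 8.} The decomposition $J_7=Y\oplus X$ is a splitting, and we take $K_8=Y$. An element $u_8\in Y^*$ is represented by a triple $(g_1,g_2,g_3)$, $g_j\in M_j^*$, which is unique modulo $h=(h_1,h_2,h_3)$. The reduction is
\begin{equation}\label{J8}
J_8=\bigl\{x\in X:\ (x_{12}g_2|_{M_1}+x_{13}g_3|_{M_1},\ x_{23}g_3|_{M_2},\ 0)\in\spn h\bigr\}.
\end{equation}

\begin{lem}\label{last}
We have $J_8\cong A$ if
\begin{gather}
n_1\prec m_1\prec z_1\prec n_2\prec m_2\prec z_2\prec z_3,\label{order}\\
f_1\ne0,\qquad f_2(n_1)=0,\qquad f_2\ne0,\qquad f_3=0,\label{f}\\
g_2(m_1)\ne0,\qquad g_3(m_1)=0,\qquad g_3\ne0.\label{g}
\end{gather}
In all other cases $J_8$ is collapsible.
\end{lem}

\begin{proof}
Suppose that $J_8$ is not collapsible. By Lemma~\ref{three} it is not the sum of its rows. Hence $h_1\ne0$, $h_2\ne0$ and $h_3=0$, for otherwise~\eqref{J8} imposes separate conditions on the two rows of $x$. Also $J_8^2\ne0$, so $E_{13}\in J_8$, and neither $x_{12}$ nor $x_{23}$ vanishes identically on $J_8$. The definition of $X$ now gives $f_3|_{N_2}=0$, and then $f_2|_{N_1}=0$.

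Thus $h_2$ is non-zero but vanishes on $M_1$, and $M_1\ne0$ because $h_1\ne0$. This forces $M_1=\spn{m_1}$ and $M_2=M$, whence $N_2=N_3=N$. As $f_2$ is non-zero and vanishes on $N_1\supseteq\iota M_1$, we have $N_1=\spn{n_1}$. This proves~\eqref{order} and~\eqref{f}. From $E_{13}\in J_8$ and $h_2\ne0$ we get $g_3(m_1)=0$.

Now assume only~\eqref{order}, \eqref{f} and $g_3(m_1)=0$. Then $X=T_3(q)$ and $h_3=0$, while $h_1$ spans $M_1^*$ and $h_2$ spans the annihilator of $m_1$ in $M^*$. Writing $g_2|_{M_1}=\alpha h_1$ and $g_3=\beta h_2$, we find that
$$
J_8=\{x\in T_3(q):\ \alpha x_{12}=\beta x_{23}\}.
$$
If $\alpha\beta=0$, this is a pattern algebra. If $\alpha\beta\ne0$, which is~\eqref{g}, it is generated by $\beta E_{12}+\alpha E_{23}$ and is isomorphic to $A$.
\end{proof}

Every sequence of reductions therefore ends either in a collapsible algebra or in $J_8\cong A$. We call sequences $(u_1,\dots,u_8)$ of the second kind \emph{exceptional}.

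\begin{lem}\label{count}
There are $q^{16}(q-1)^{12}$ exceptional sequences, and $\sum_r\dim K_r=60$ for each of them.
\end{lem}

\begin{proof}
Condition~\eqref{order} says that $n_1,m_1,n_2,m_2$ have levels $7,8,10,11$. Then $\spn{n_1}=\spn{e_7}$ and $\spn{n_1,m_1}=\spn{e_7,e_8}$, and~\eqref{gen} says that $u_3,u_5$ have level $10$ and $u_4,u_6$ have level $11$. So the two conditions together hold precisely when the $u_r$ have these levels, $N=\spn{e_7,u_3}$ and $W=N+\spn{e_8,u_4}$. With the levels of $u_1$ and $u_2$ from Steps 5 and 6, this gives the following choices. In each line, $\alpha,\beta\in\mF_q^\times$ and $\gamma\in\mF_q$ are arbitrary.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|l|l}
r & K_r^* & \dim K_r & u_r & \text{number of choices}\\ \hline
1 & V^{(1)} & 12 & \text{of level } 5 & q^3(q-1)\\
2 & V^{(2)}/\spn{u_1} & 10 & \text{of level } 6 & q^2(q-1)\\
3 & V^{(3)}/\spn{u_1,u_2} & 8 & \text{of level } 10 & q^4(q-1)\\
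4 & V^{(4)}/\spn{u_1,u_2,u_3} & 6 & \text{of level } 11 & q^3(q-1)\\
5 & V^{(5)} & 8 & \alpha u_3+\beta e_7+\gamma e_6 & q(q-1)^2\\
6 & V^{(6)}/\spn{u_5} & 6 & \alpha u_4+\beta e_8+\gamma e_7 & q(q-1)^2\\
7 & (D\oplus N_1\oplus N_2\oplus N_3)^* & 6 & \text{as in \eqref{f}} & q(q-1)^2\\
8 & (M_1\oplus M_2\oplus M_3)^*/\spn h & 4 & \text{as in \eqref{g}} & q(q-1)^2
\end{array}
$$
Multiply the entries of the last column and add those of the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Consider the pairs formed by a complete sequence of reductions, ending in $J_s$ say, and a character $\theta\in\Irr(1+J_s)$. By Lemma~\ref{clifford}, each pair yields an irreducible character of $U_{13}(q)$, and the degree of any $\chi\in\Irr(U_{13}(q))$ is the sum of $\theta(1)$ over the pairs that yield it.

Call a pair \emph{exceptional} if its sequence is exceptional and $\theta$ is non-trivial on $1+J_8^2$. All other pairs yield well-induced characters. By Lemmas~\ref{clifford}(iii) and~\ref{positive}, an exceptional pair yields a character $\chi$ which is not positive, and so is not well-induced; for even $q$ it is not real-valued either. Step $r$ multiplies degrees by $|J_{r-1}|/(|K_r||J_r|)$, so
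$$
\chi(1)=\frac{|J_0|}{|K_1|\cdots|K_8|\,|J_8|}=q^{78-60-2}=q^{16}.
$$
Thus each character that is not well-induced has degree $q^{16}$ and is yielded by exactly $q^{16}$ pairs, all exceptional. There are $q^{16}(q-1)^{12}\cdot q(q-1)$ exceptional pairs, and hence $q(q-1)^{13}$ such characters.
\end{proof}

\section{Cores}\label{cores}

We recall the terminology of \cite{E}, Section 2. A pair $(J,\chi)$ with $\chi\in\Irr(1+J)$ admits two kinds of \emph{contraction}.
\begin{enumerate}[(A)]
\item Factor out an ideal $I$ such that $1+I\subseteq\ker\chi$.
\item Let $Y,Z$ be lines in $J$ and let $C$ be the centraliser of $Y$. Suppose that $JZ=ZJ=0$, $JY+YJ\subseteq Z$, $CY=YC=0$, $C\ne J$ and $1+Z\not\subseteq\ker\chi$. Pass to $(C/Y,\eta)$, where $\eta$ is the irreducible constituent of $\chi_{1+C}$ that is trivial on $1+Y$.
\end{enumerate}
In (B), the $q$ linear characters of $1+Y+Z$ that extend the constituent of $\chi_{1+Z}$ form one orbit, with stabiliser $1+C$. So $\eta$ is unique and induces $\chi$, by Clifford theory. A \emph{core} of $(J,\chi)$ is a pair which is reached from it by contractions and whose dimension no contraction can lower. It is \emph{small} if its algebra has dimension at most $1$. Cores are unique up to isomorphism (\cite{E}, Theorem 2.3), but we shall not use this.

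\begin{thm}[Evseev \cite{E}, Theorem 2.7]\label{corethm}
Let $n\le13$ and $\chi\in\Irr(U_n(q))$. Then $(T_n(q),\chi)$ has a small core unless $\chi$ is one of the $q(q-1)^{13}$ characters in Theorem~\ref{main}(ii). Each of these has no small core, and has a core $(A,\theta)$ with $\theta$ non-trivial on $1+A^2$.
\end{thm}

We only need to express a reduction in terms of contractions. The argument is that of \cite{E}, Lemmas 3.3 and 4.2, and is included for completeness.

\begin{lem}\label{contract}
In Lemma~\ref{clifford}, let $(B,\psi)$ be a core of $(L_u,\theta)$. If $B\ne0$, it is also a core of $(J,\chi)$. If $B=0$, then $(J,\chi)$ has a small core.
\end{lem}

\begin{proof}
Suppose that $\dim K\ge2$, and let $Z=\{k\in K:\ kJ=0\}$. If $Z\cap\ker u\ne0$, we factor out this ideal by (A). Otherwise $Z$ is a line and $K=Z\oplus\ker u$. By nilpotency there is then a line $Y\subseteq\ker u$ with $YJ=Z$. Its centraliser is $C=K\oplus L'$, where $L'=\{x\in L:\ Yx=0\}$, and $L_u\subseteq L'$ because $u$ is injective on $Z$. The character $(\theta_u)^{1+C}$ induces $\chi$ and is trivial on $1+Y$, so (B) leads to the character of $1+(K/Y\oplus L')$ yielded by $(u,\theta)$. In both cases $\dim K$ drops and $(L_u,\theta)$ is unchanged.

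We may therefore assume that $\dim K\le1$, so that $KL=0$ and $L=L_u$. The contractions of $(L,\theta)$ can be performed with the summand $K$ carried along, and they lead to $(K\oplus B,(\nu\circ u)\times\psi)$. This suffices if $K=0$ or $B=0$. Otherwise choose a line $Z\subseteq B$ with $ZB=BZ=0$. The central subgroup $1+K+Z$ acts by a character $\nu\circ f$, where $f\in(K+Z)^*$, and $f(Z)\ne0$ because $(B,\psi)$ is a core. So $\ker f$ is an ideal complementary to $B$, and factoring it out gives $(B,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corethm}]
Contractions are unaffected by passage to the opposite algebra. By Lemma~\ref{contract}, every pair $(J,\chi)$ with $J$ collapsible therefore has a small core. So does $(A,\theta)$ if $\theta$ is trivial on $1+A^2$. If it is not, then $(A,\theta)$ is its own core, since $A$ is commutative and each of its non-zero ideals contains $A^2$. Proposition~\ref{twelve} now settles $n\le12$. For $n=13$, Lemma~\ref{contract}, applied along the sequences of Sections~\ref{rows} and~\ref{exceptional}, gives the stated cores. Finally, a contraction is undone by inflation and induction from an algebra subgroup, so a character with a small core is well-induced.
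\end{proof}

\end{document}
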